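\documentclass{amsart}
\usepackage{amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{claim}{Claim}
\newtheorem{case}{Case}
\numberwithin{equation}{section}

\DeclareMathOperator{\dalt}{dalt}
\DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\Den}{Den}
\DeclareMathOperator{\Span}{span}

\begin{document}

\title{Turaev genus one links that are not almost-alternating}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which prime links of Turaev genus one are almost-alternating. The answer can be read from any prime diagram of Turaev genus one, by counting sign changes in its cycle of alternating tangles. This disproves the conjecture that all such links are almost-alternating. It also shows that the dealternating number differs from the Turaev genus and is not invariant under mutation.
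\end{abstract}

\maketitle

\section{Introduction}
The Turaev genus $g_T(L)$, which goes back to \cite{Tu}, and the dealternating number $\dalt(L)$ of Adams et al.\ \cite{A1} both vanish exactly when $L$ is alternating. A link with $\dalt(L)=1$ is called \textit{almost-alternating}. Abe and Kishimoto \cite{AK} showed that $g_T(L)\le\dalt(L)$, and it has remained open whether this inequality is ever strict \cite{Lo,KK}. The first case is the conjecture, recorded in \cite{K1}, that every link of Turaev genus one is almost-alternating.

In this paper, we disprove the conjecture and find exactly which prime links satisfy it. Kim \cite{K1} and Armond and Lowrance \cite{AL} proved that a prime connected diagram $D$ with $g_T(D)=1$ is a cycle of alternating $2$-tangles. Cut this cycle into as many $2$-tangles as possible. Each of them is positive or negative, and we call it \textit{rigid} if both of its closures are reduced diagrams. Let $2k(D)$ be the number of sign changes met on going once around the cycle and reading only the rigid tangles. Precise definitions are in Section \ref{definitions}.

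We prove the following.

\begin{theorem}\label{main}
Let $D$ be a prime connected diagram of a non-alternating link $L$, with $g_T(D)=1$. Then $L$ is almost-alternating if and only if $k(D)\le1$. If $k(D)\ge2$, then $2\le\dalt(L)\le k(D)$.
\end{theorem}

Every non-split prime link of Turaev genus one has such a diagram, obtained from any diagram of Turaev genus one by deleting trivial summands.

\begin{theorem}\label{example}
The $21$-crossing diagram in Figure \ref{knot} represents a knot $K$ with $g_T(K)=1$ and $\dalt(K)=2$, and $K$ has an almost-alternating mutant. There are infinitely many knots with these properties.
\end{theorem}

\begin{figure}[h]
\centering
\begin{tikzpicture}[thick]
\draw[rounded corners=8pt] (0,.3)--(10.4,.3)--(10.4,1.15)--(0,1.15)--cycle;
\draw[rounded corners=8pt] (0,-.3)--(10.4,-.3)--(10.4,-1.15)--(0,-1.15)--cycle;
\foreach \x/\lab/\num in {1.4/{[3]*[3]}/1,3.8/{[-2]*[-3]}/2,6.2/{[2]*[3]}/3,8.6/{[-2]*[-3]}/4}{
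\draw[fill=white] (\x-.95,-.55) rectangle (\x+.95,.55);
\node at (\x,0) {\small$\lab$};
\draw[dashed,thin] (\x+1.2,-.55)--(\x+1.2,.55);
\node at (\x+1.2,.78) {\scriptsize$\Delta_{\num}$};}
\end{tikzpicture}
\caption{The knot $K$. Here $[p]*[q]$ is a row of $p$ half twists placed above a row of $q$ half twists.}
\label{knot}
\end{figure}

If split links are allowed, with the genus of a disconnected Turaev surface taken to be the sum of the genera of its components as in \cite{AL}, then the difference is unbounded.

\begin{cor}\label{gap}
The split union $L_m$ of $m$ copies of $K$ satisfies $\dalt(L_m)-g_T(L_m)\ge m/2$.
\end{cor}

We do not know whether $\dalt(L)=k(D)$ when $k(D)\ge3$, or whether the difference is unbounded for knots.

The conjecture was known for Montesinos links and semi-alternating links (see \cite{AK,K1}), and Kim proved it for inadequate non-split prime links \cite[Theorem 1.3]{K1}. Theorem \ref{main} contains these cases. The usual diagrams of the first two families have $k(D)\le1$, and a link with $k(D)\ge1$ is not inadequate, by Lemma \ref{mixed}. Armond and Lowrance \cite{AL} showed that every link of Turaev genus one is a mutant of an almost-alternating link. So mutation invariants, such as the Jones polynomial studied in \cite{DL}, cannot detect a counterexample.

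Our proof is geometric. It uses the Euler characteristic count for pairs of spanning surfaces due to Greene \cite{Gr} and Howie \cite{Ho}, which Ito \cite{It} and Kim \cite{K2} adapted to almost-alternating and toroidally alternating knots. It also uses Menasco's crossing balls \cite{Me}, on a torus as in \cite{A2}, and a move that pushes one spanning surface through another, like the moves in \cite{Ki}. The new step is that when $k(D)\ge2$, the checkerboard surfaces of an almost-alternating diagram would have to come from an alternating diagram on one particular torus. Every longitude of that torus meets the diagram at least four times, whereas the changed crossing produces a longitude that meets it twice.

\section{Turaev genus}
Let $D$ be a connected diagram on $S^2$ with $c=c(D)$ crossings. Write $|s_A|$ and $|s_B|$ for the numbers of circles in its all-$A$ and all-$B$ states. Then
\begin{equation}
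g_T(D)=\tfrac12\,(c+2-|s_A|-|s_B|),
\end{equation}
and $g_T(L)$ is the least value of $g_T(D)$ over diagrams of $L$. The number $\dalt(L)$ is the least number of crossing changes that make some diagram of $L$ into an alternating diagram. A diagram is \textit{prime} if every loop meeting it in two points has no crossings on one side. It is \textit{$A$-adequate} if no crossing joins a circle of $s_A$ to itself, and $B$-adequacy is defined in the same way.

We will use three known results. Let $\langle D\rangle$ be the Kauffman bracket and $J_L$ the Jones polynomial.

\begin{theorem}[Menasco \cite{Me}]\label{menasco}
A connected alternating diagram represents a non-split link. If the diagram is also prime, then the link is prime and its exterior contains no essential torus.
\end{theorem}

\begin{theorem}[see \cite{LT}]\label{bracket}
Changing an $A$-smoothing to a $B$-smoothing does not raise the degree of the contribution of a state to $\langle D\rangle$. If $D$ is $A$-adequate, the highest term of $\langle D\rangle$ is $(-1)^{|s_A|-1}A^{c+2|s_A|-2}$. If $D$ is $B$-adequate, the lowest term is $(-1)^{|s_B|-1}A^{-c-2|s_B|+2}$. A connected reduced alternating diagram is both $A$- and $B$-adequate, and has $\Span J_L=c$.
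\end{theorem}

\begin{theorem}[Thistlethwaite \cite{T1,T2}; see also \cite{Gi,Oz}]\label{kauffman}
Let $D$ be a connected diagram with $c\ge1$, and let $\Lambda_D=\sum u_{i,j}a^iz^j$ be its unnormalized Kauffman polynomial.
\begin{enumerate}
\item $\deg_z\Lambda_D\le c-1$.
\item If $D$ is $A$-adequate or $B$-adequate, then its link is non-split.
\item Let $G$ be a signed Tait graph of $D$, and $G_+$ the subgraph formed by the edges of one sign. For a suitable $\epsilon=\pm1$,
\[
\textstyle\sum_i u_{\epsilon i,\,c-i}\,t^i=\mathcal T_{G_+}(0,t)\,\mathcal T_{G/G_+}(t,0),
\]
where $\mathcal T$ is the Tutte polynomial.
\end{enumerate}
\end{theorem}

Note that $\deg_z\Lambda_D$ is a link invariant.

\section{Definitions}\label{definitions}
A tangle is a $2$-tangle diagram in a square, with ends at the corners. We color its top and bottom faces black. An alternating tangle is \textit{positive} if its all-$A$ state bounds the black faces, and \textit{negative} if it bounds the white faces. We write $T+T'$ for $T$ placed to the left of $T'$, and $T*T'$ for $T$ placed above $T'$. The tangle $[n]$ is a horizontal row of $|n|$ crossings with the sign of $n$, and $[\infty]$ consists of two vertical arcs.

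The closure $\Num(T)$ joins the two top ends and the two bottom ends. The closure $\Den(T)$ joins the two left ends and the two right ends. The black Tait graph of $T$ has two \textit{terminals}, the top and bottom faces. It is the Tait graph of $\Num(T)$, and identifying the terminals gives the Tait graph of $\Den(T)$.

\begin{definition}
A \textit{piece} is a connected alternating tangle $T$ with at least two crossings such that $\Den(T)$ is a prime diagram. It is \textit{flexible} if some crossing meets both its left and right faces, and \textit{rigid} otherwise. A \textit{cycle} is a diagram $D=\Num(T_1+\dots+T_m)$ in which each \textit{term} $T_i$ is a piece or a single crossing. We let $2k(D)$ be the number of sign changes in the cyclic sequence of its rigid pieces. A cycle is \textit{mixed} if $k(D)\ge1$.
\end{definition}

Every prime connected diagram with $g_T(D)=1$ is a cycle in this sense. Indeed, by \cite[Theorem 1.1]{K1} its Tait graph is a parallel union of graphs of alternating tangles, and this graph is $2$-connected. Each edge joining the terminals gives a single crossing. Each component of the complement of the terminals, with its incident edges, gives a piece. Theorem \ref{main} holds for any way of writing $D$ as a cycle.

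The all-$A$ state of a connected alternating tangle consists of closed circles and two arcs. The arcs are horizontal if the tangle is positive and vertical if it is negative. So for a sum of such tangles, $v\ge1$ of which are negative, the closure $\Num$ has
\begin{equation}\label{count}
|s_A|=v+\#\{\text{closed $A$-circles of the summands}\},
\end{equation}
and similarly for $|s_B|$. A connected tangle with $n$ crossings has $n-1$ interior faces. Hence a cycle with terms of both signs has $|s_A|+|s_B|=c$, that is, Turaev genus one.

Let $T^\sharp$ be $T$ turned over about the diagonal through its upper right corner. This reverses the sign of an alternating tangle.

\begin{lemma}\label{convert}
Up to isotopy, $T^\sharp=[1]*\bigl(([1]*T)+[-1]\bigr)$. Consequently, a negative flexible piece is the sum of a positive flexible piece and $[-1]$. The same statements hold with all signs reversed.
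\end{lemma}

\begin{proof}
The three added crossings form the half twist $(\sigma_1\sigma_2\sigma_1)^{\pm1}$ on three of the ends, which is undone by turning $T$ over. After flypes, a negative flexible piece has the form $[-1]*T^\sharp$ with $T$ positive, and this equals $([1]*T)+[-1]$. The diagrams $\Den([1]*T)$ and $\Den([-1]*T^\sharp)$ have dual Tait graphs, so $[1]*T$ is a piece.
\end{proof}

A cycle lies in the annulus between its top and bottom faces. Thickening this annulus gives an unknotted solid torus $V\supset L$. Between consecutive terms there is a meridian disc of $V$ meeting $L$ twice, which we call a \textit{channel disc}. These discs cut $V$ into cylinders, one for each term. Let $h$ be the boundary of a channel disc. It is isotopic in $S^3-L$ to the core of $S^3-V$.

\section{Cycles of alternating tangles}
The next proof compares the Jones and Kauffman polynomials, as Lickorish and Thistlethwaite \cite{LT} did for Montesinos links.

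\begin{lemma}\label{mixed}
The link of a mixed cycle is non-split and non-alternating, and it has an $A$-adequate or $B$-adequate diagram.
\end{lemma}

\begin{proof}
Use Lemma \ref{convert} to make all flexible pieces positive, and use flypes to collect the single crossings into one twist $[e]$. While $e<0$, make flexible pieces negative one at a time; each step raises $e$ by one. After taking the mirror image if necessary, we have a mixed cycle $D$ with pieces $T_1,\dots,T_m$ and $e\ge0$ positive single crossings, in which either $e=0$ or every negative piece is rigid. Let $r\ge1$ be the number of rigid negative pieces.

Suppose a crossing joins a circle of $s_B$ to itself. Then either it meets the top and bottom faces of a negative piece, or there is only one positive term and it meets the left and right faces of that term. The first is impossible for a piece, and the second is impossible because that term is rigid. So $D$ is $B$-adequate, and $L$ is non-split.

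Write $\langle T\rangle=x(T)\langle[0]\rangle+y(T)\langle[\infty]\rangle$ and $d=-A^2-A^{-2}$. Both $x(T)$ and $\langle\Den T\rangle=x(T)+d\,y(T)$ are multiplicative under tangle sum, and $\langle\Num T\rangle=d\,x(T)+y(T)$. Hence
\begin{equation}\label{expand}
d\,\langle D\rangle=(-A^{-3})^e\prod_i\langle\Den T_i\rangle+(d^2-1)A^e\prod_i x(T_i).
\end{equation}
Put $M=c+2|s_A|$. By Theorem \ref{bracket} and \eqref{count}, the first summand has highest term $(-1)^{e+|s_A|}A^{M-4e}$.

We always have $\deg x(T_i)\le\deg\langle\Den T_i\rangle$. If $T_i$ is negative, a state contributing to $x(T_i)$ has $B$-smoothings along a path from the left face to the right face. Each of these merges two circles and lowers the degree by $4$. If $T_i$ is rigid, the path has at least two crossings. So the second summand of \eqref{expand} has degree at most $M-4(2r-1)$.

Suppose $e<2r-1$. Since $|s_A|+|s_B|=c$, we get $\Span J_L=c-e-1$, and the two extreme coefficients of $\langle D\rangle$ have product $(-1)^{c+e}$. For a non-split alternating link this product is $(-1)^{\Span J_L}$, by Theorem \ref{bracket}. So $L$ is not alternating.

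Suppose $e\ge2r-1$. Then \eqref{expand} gives $\Span J_L\le c-r-1$. The positive edges of the Tait graph $G$ form a $2$-connected graph $G_+$, and $G/G_+$ is a one-point union of $r$ graphs that are $2$-connected. For a $2$-connected loopless graph with at least two edges, $\mathcal T(0,t)$ and $\mathcal T(t,0)$ have simple zeros at $t=0$ \cite{Cr}. So Theorem \ref{kauffman}(3) gives $\deg_z\Lambda_D\ge c-r-1>0$. But a non-trivial non-split alternating link has $\deg_z\Lambda<\Span J$, by Theorems \ref{bracket} and \ref{kauffman}(1). So again $L$ is not alternating.
\end{proof}

\begin{lemma}\label{topology}
Let $L\subset V$ be the link of a cycle.
\begin{enumerate}
\item The curve $h$ bounds no disc in $S^3-L$. In particular, the channel discs are incompressible in $V-L$.
\item A sphere in $V$ that meets $L$ transversely in at most two points bounds a ball in $V$ whose intersection with $L$ is empty or an unknotted arc.
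\item If a knot exterior $Y\subset V-L$ meets $\partial V$ in a meridional annulus of $Y$ with core $h$, then $Y$ is a solid torus.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Such a disc would give a meridian disc of $V$ missing $L$. An innermost disc argument then gives one inside the cylinder of a single term $T$. So $\Den(T)$ would be split, contrary to Theorem \ref{menasco}.

(2) If $T$ is a positive term, the links $\Num(T+[n])$ with $n\ge1$ are non-split, prime and pairwise distinct. So the claim holds for spheres in the cylinder of $T$, and likewise for negative terms. In general, the channel discs cut off from the sphere an innermost disc with at most one puncture. By (1) and the parity of linking numbers, its boundary bounds a disc in the channel disc with the same number of punctures. These two discs form a sphere in one cylinder, so an isotopy removes the curve.

(3) Suppose not, and isotope the frontier annulus of $Y$ to meet the channel discs minimally. By (1), (2) and parity, each curve of intersection is a meridian of $Y$ and is parallel to $h$ in its channel disc. So the discs cut $Y$ along meridional annuli into knot exteriors. One of these is non-trivial. It lies in the cylinder of a term $T$, say positive, and its meridian is parallel to $h$. Apply (1) to the cycle $\Num(T+[1])$. It follows that the boundary of this knot exterior is an essential torus for that link, contrary to Theorem \ref{menasco}.
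\end{proof}

\section{Spanning surfaces}
Let $X$ be the exterior of a link $L$. A \textit{spanning surface} is a compact properly embedded surface $S\subset X$, with no closed components, that meets each torus of $\partial X$ in one longitude. It may be disconnected or non-orientable. Given a diagram $D$ of $L$, let $\tau(S)$ be the framing of $S$ minus the blackboard framing, summed over the components of $L$. Put
\[
\chi_A(S)=\chi(S)-\tfrac12\tau(S),\quad \chi_B(S)=\chi(S)+\tfrac12\tau(S),\quad \chi(S,S')=\chi_A(S)+\chi_B(S').
\]
The last number does not depend on $D$. The all-$A$ and all-$B$ state surfaces have $\tau=-c$ and $\tau=c$. So they realize the values
\[
\chi_A(D):=|s_A|-c/2,\qquad \chi_B(D):=|s_B|-c/2,
\]
whose sum is $2-2g_T(D)$. If $D$ is connected and becomes alternating after $n$ crossing changes, then its checkerboard surfaces, suitably ordered, satisfy
\begin{equation}\label{checker}
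\chi(S,S')=(2-c)+(c-2n)=2-2n.
\end{equation}

Two transverse spanning surfaces meet in \textit{double arcs} and \textit{double circles}. We call the points of $\partial S\cap\partial S'$ \textit{ends}, and sign them so that their signed count is $\tau(S')-\tau(S)$. The pair $(S,S')$ is \textit{taut} if all ends are positive and no double circle bounds a disc in $S$ or $S'$.

Near each double arc of a taut pair, the surfaces meet as checkerboard surfaces do at a crossing \cite[Section 2]{Ho}. Glue $S$ to $S'$ along $L$ and collapse the double arcs, ignoring the double circles. This gives an immersed closed surface $F$ with $\chi(F)=\chi(S,S')$, carrying an alternating diagram $\Gamma$ of $L$. The faces lying in $S$ are bounded by the all-$A$ state. We call them \textit{$A$-faces}, and the others \textit{$B$-faces}.

Since $S\cup S'$ is a mod $2$ cycle, its complementary regions can be two-colored. In particular, a neighborhood of $\Gamma$ in $F$ is orientable. If there are no double circles, then $F$ is embedded, and it is isotopic to the boundary of the union of the regions of either color.

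The next lemma is a version of the theorems of Greene and Howie that allows disconnected surfaces.

\begin{lemma}\label{howie}
Let $L$ be non-split.
\begin{enumerate}
\item A taut pair with $\chi(S,S')>0$ has no double circles, and its surface $F$ is a sphere.
\item Any two spanning surfaces satisfy $\chi(S,S')\le2$. If $L$ is not alternating, then $\chi(S,S')\le0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Some component of $F$ is a sphere or a projective plane. Each component of $\Gamma$ on it lies in a disc, since it has an orientable neighborhood. For an innermost component $\Gamma_0$, a neighborhood of $\Gamma_0$ and some disc faces together form a disc $F_0$. By tautness, disc faces contain no double circles. So $F_0$ is embedded and misses the rest of $F$, and a neighborhood of $F_0$ is a ball meeting $L$ in the sublink given by $\Gamma_0$. As $L$ is non-split, $\Gamma_0=\Gamma$.

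Now all faces but one are discs. A double circle would lie in two different faces, so there are none. Thus $F$ is an embedded connected surface with $\chi(F)>0$, hence a sphere.

(2) Adding to $S$ a small crosscap that lowers $\tau(S)$ by $2$ does not change $\chi_A(S)$. After doing this often enough along each component, we can isotope the surfaces so that all ends are positive. If a double circle bounds a disc in one surface, compress the other along an innermost such disc and discard any closed component. This does not lower $\chi(S,S')$. We eventually reach a taut pair, and (1) applies.
\end{proof}

\begin{cor}\label{maximal}
Let $D$ be a mixed cycle, or a connected sum of connected alternating diagrams. Then every spanning surface satisfies $\chi_A(S)\le\chi_A(D)$ and $\chi_B(S)\le\chi_B(D)$. If either inequality is an equality, then $S$ is incompressible.
\end{cor}

\begin{proof}
Apply Lemma \ref{howie}(2) to $S$ and a state surface, using Lemma \ref{mixed} in the first case. Compressing $S$ along an essential curve and discarding any closed component would raise $\chi(S)$ without changing $\tau(S)$.
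\end{proof}

We call $S$ \textit{$A$-maximal} or \textit{$B$-maximal} in the two cases of equality.

From here until the end of the proof of Proposition \ref{centered}, $L$ is the link of a cycle $D$ with $k(D)\ge2$. Choose rigid pieces $R_1,R_2,R_3,R_4$ in cyclic order with signs $+,-,+,-$. Let $\Delta_j$ be a channel disc between $R_j$ and $R_{j+1}$, with indices mod $4$. Let $Q$ be a sphere formed by $\Delta_j$, $\Delta_{j+2}$ and an annulus in $\partial V$. The tangles $U_1$ and $U_2$ on the two sides of $Q$ each contain rigid pieces of both signs.

The closure of $U_i$ by a rational tangle is a mixed cycle, unless that tangle is $[\infty]$. In that case it is $\Den(U_i)$, a connected sum of alternating diagrams. So all these closures are non-split and satisfy Corollary \ref{maximal}. In particular, $Q\cap X$ is incompressible, since a compressing disc would give a split closure.

\begin{lemma}\label{slope}
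Let $S$ be $A$-maximal and transverse to $Q$, and suppose that no circle of $S\cap Q$ is trivial in $Q\cap X$. Then $S\cap Q$ consists of two arcs, isotopic to arcs in the two channel discs. Capping off the two halves of $S$ along these arcs gives $A$-maximal surfaces for $\Den(U_1)$ and $\Den(U_2)$. The same holds with $B$ in place of $A$.
\end{lemma}

\begin{proof}
The intersection consists of two arcs and $p\ge0$ circles separating them. Let $\rho$ be the rational tangle whose strings are parallel to the arcs, drawn with a minimal alternating diagram. Close up $U_1$ with $\rho$, and close up $U_2$ with the reflection $\bar\rho$ of $\rho$ in $Q$. Call the resulting diagrams $D_1$ and $D_2$.

Cap off the half of $S$ in $U_1$ with discs in the exterior of $\rho$, one for each arc and circle. Cap off the other half with the reflected discs. After discarding closed components we have spanning surfaces $S_1$ and $S_2$. Reflection reverses twisting, so $\tau(S_1)+\tau(S_2)=\tau(S)$.

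Cutting and capping raise $\chi$ by $2+2p$. Consider the $2p$ caps attached along circles. A discarded sphere contains at least two of them, because $Q\cap X$ is incompressible. If $p>0$, at least one of them is not discarded, because $S$ has no closed components; so at most $p-1$ spheres are discarded. The other discarded components have $\chi\le0$. Therefore
\begin{equation}\label{lower}
\chi_A(S_1)+\chi_A(S_2)\ge\chi_A(D)+2,
\end{equation}
with strict inequality if $p>0$.

We now count state circles using \eqref{count}. If $\rho$ has $n\ge1$ crossings, exactly one of $\rho$ and $\bar\rho$ is negative, and together they have $n-1$ closed $A$-circles. So $D_1\sqcup D_2$ has $n$ more $A$-circles and $2n$ more crossings than $D$. If $\rho=[0]$, neither number changes. In both cases $\chi_A(D_1)+\chi_A(D_2)=\chi_A(D)$, which contradicts \eqref{lower} and Corollary \ref{maximal}.

Hence $\rho=[\infty]$, and then $\chi_A(D_1)+\chi_A(D_2)=\chi_A(D)+2$. So \eqref{lower} is an equality, $p=0$, and both $S_i$ are $A$-maximal. The statement for $B$ follows by taking mirror images.
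\end{proof}

An \textit{extremal pair} is a taut pair for $L$ with $\chi(S,S')=0$. Since $\chi_A(D)+\chi_B(D)=0$, in such a pair $S$ is $A$-maximal and $S'$ is $B$-maximal. A \textit{triple point} of a third surface $P$ is a point of $P\cap S\cap S'$. We will use the following observation several times. If a disc in $S$, with interior disjoint from $P\cup S'$, is bounded by an arc of $P\cap S$ and an arc of $S\cap S'$, then pushing $P$ across it removes two triple points.

\begin{lemma}\label{position}
Let $(S,S')$ be an extremal pair. Let $P=Q$, or suppose that $S\cup S'$ lies in the interior of $V$ and let $P=\Delta_1\cup\dots\cup\Delta_4$. Isotope $P$, in the second case within $V$, to minimize first the number of triple points and then the number of circles in $P\cap S$ and $P\cap S'$. Then there are no such circles. In the second case, each $\Delta_j$ meets $S$ in one arc and $S'$ in one arc.
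\end{lemma}

\begin{proof}
Suppose a circle of $P\cap S$ is trivial in $P\cap X$. Since $S$ is incompressible, some circle of $P\cap S$ bounds a disc $\omega\subset S$ with interior disjoint from $P$. If $\omega$ meets $S'$, it does so in arcs, and an outermost arc lets us remove two triple points. Otherwise $\omega$ and a disc in $P$ bound a ball missing $L$, and an isotopy across it removes the circle without adding triple points. The same applies to $S'$. So there are no trivial circles, and the result follows from Lemma \ref{slope}.
\end{proof}

\section{Alternating diagrams in the solid torus}

\begin{prop}\label{four}
Suppose that $L\subset V$ has a checkerboard colored alternating diagram $\Gamma$ on a torus $F\subset V$ parallel to $\partial V$. Then every closed curve on $F$ that is transverse to $\Gamma$ and nonzero in $H_1(V)$ meets $\Gamma$ at least four times. Moreover, all faces of $\Gamma$ are discs.
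\end{prop}

\begin{proof}
The last statement follows from the first and Lemma \ref{topology}(1) and (2).

By Lemma \ref{topology}(2), a disc in $F$ whose boundary meets $\Gamma$ twice cuts off an unknotted arc of $L$. Replacing its contents by a simple arc keeps the diagram alternating, and does not raise the least intersection number of a homotopy class with $\Gamma$. So we may assume that no such disc contains a crossing. The checkerboard surfaces $S,S'$ of $\Gamma$ form an extremal pair. Put $\Delta=\bigcup\Delta_j$ in the position of Lemma \ref{position}.

Place a crossing ball at each crossing, and view the diagram from $\partial V$. Let $F_+$ be $F$ with each equatorial disc replaced by the upper hemisphere, and let $V_+\cong F\times I$ be the region between $F_+$ and $\partial V$. Each triple point gives a saddle of $\Delta$ in a crossing ball. Each saddle gives two \textit{saddle arcs} on $F_+$, one on either side of the overpass.

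The two arcs in $\Delta_j$ join the same two punctures. So $\Delta_j\cap V_+$ consists of discs and one annulus running out to $\partial V$, and exactly one curve of $\Delta_j\cap F_+$ is essential. A curve of $\Delta\cap F_+$ crosses an edge of $\Gamma$ at each puncture and along each saddle arc. Along a saddle arc, it crosses next to the under end of the edge. The \textit{length} of the curve is the number of these crossings, which is even and positive.

\begin{claim}\label{short}
No inessential curve of $\Delta\cap F_+$ has length two.
\end{claim}

Such a curve would cross one edge twice. If both points were punctures, the curve would be the whole of some $\Delta_j\cap F_+$, and so would be essential. Hence it contains a saddle arc, and it cuts off a disc from a face next to that crossing. Pushing $\Delta$ across an outermost such disc removes one or two saddles, as in \cite{Me}. This contradicts minimality.

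\medskip
Now pass to the infinite cyclic cover of $V$, where $F_+$ lifts to an infinite annulus $\widetilde F_+$. Fix a lift $\widetilde\Delta$ of one $\Delta_j$, and consider only the curves of $\widetilde\Delta\cap\widetilde F_+$. An \textit{empty side} of such a curve is a disc or half-open annulus that it bounds in $\widetilde F_+$ and that contains none of the other curves.

\begin{claim}\label{empty}
If $C$ has an empty side $\Omega$, then at no saddle arc of $C$ does the overpass lie on the side of $\Omega$.
\end{claim}

Suppose it does, and travel across the hemisphere from this saddle arc toward the overpass. We meet $\widetilde\Delta$ again, at the latest at the other arc of the same saddle, and the first curve we meet is $C$. Our path lies in $\Omega$. So it cobounds a disc in $\widetilde V_+$ with an arc in the component of $\widetilde\Delta\cap\widetilde V_+$ bounded by $C$. Pass to an outermost subdisc cut off by the lifts of $\Delta$. It embeds in $V_+$, and its boundary consists of an arc in $\Delta$ and an arc on the hemisphere between adjacent saddle arcs.

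If these saddle arcs belong to different saddles, an isotopy across the disc removes both saddles. If they belong to the same saddle, the disc extends into the crossing ball to a disc that meets $L$ once and has its boundary on $\Delta$. By parity, this boundary also bounds a once-punctured disc in $\Delta$. Exchanging the two discs is an isotopy by Lemma \ref{topology}(2), and it removes the saddle. Either way we contradict minimality.

\begin{claim}\label{standard}
$\Delta$ has no saddles.
\end{claim}

Since $\Gamma$ is alternating, the edges crossed by a curve have their under ends alternately on its left and on its right. By Claim \ref{empty}, at least half of the crossings of a curve with an empty side are therefore punctures.

Suppose there is an inessential curve. An innermost one has length at least four by Claim \ref{short}, so it contains both punctures of $\widetilde\Delta$. Look at the opposite side of the essential curve. Either that side is empty, or it contains another innermost curve. In both cases we find a third puncture, which is impossible. So the essential curve is the only curve. Both of its sides are empty, and it has no saddle arcs by Claim \ref{empty}.

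\medskip
Thus each $\Delta_j$ meets $F$ in one essential curve, which meets $\Gamma$ twice. Let $F_j\subset F$ be the annulus between $\Delta_{j-1}$ and $\Delta_j$. It carries a diagram of the sum $W_j$ of the terms of $D$ between these discs, and $R_j$ is one of these terms.

Suppose that an arc in an $A$-face joins the two boundary curves of $F_j$. Cutting $F_j$ along it gives a positive alternating tangle $T$. This tangle differs from $W_j$ only by twisting in the two end discs, so $T=[p]+W_j+[q]$ up to isotopy, for some integers $p,q$. Then $\Num([p]+W_j+[q]+R_1)$ represents an alternating link. If $j$ is even, this is a mixed cycle, contrary to Lemma \ref{mixed}. So for even $j$, every arc across $F_j$ meets a $B$-face. In the same way, using $R_2$, for odd $j$ every arc across $F_j$ meets an $A$-face.

A closed curve that is nonzero in $H_1(V)$, suitably oriented, crosses $F_1,F_2,F_3,F_4$ in this order. It therefore visits faces of types $A,B,A,B$ in cyclic order, and meets $\Gamma$ at least four times.
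\end{proof}

\section{Classification of almost-alternating cycles}
An extremal pair is \textit{centered} if it has no double circles and, after an isotopy of $(S^3,L)$, its surface $F$ is a torus in $V$ parallel to $\partial V$. Proposition \ref{four} applies to the diagram of a centered pair.

\begin{prop}\label{centered}
Every extremal pair is centered.
\end{prop}

\begin{proof}
Suppose not. Among all extremal pairs $(S,S')$ that are not centered, and all spheres isotopic to $Q$, choose those with the least number $n$ of triple points, and then with the fewest circles of intersection. By Lemmas \ref{slope} and \ref{position}, $Q\cap S$ and $Q\cap S'$ each consist of two arcs, isotopic to arcs in the channel discs.

\begin{case}
$n=0$.
\end{case}

The four arcs are disjoint. They cut $Q\cap X$ into two rectangles and an annulus $Z$ with core isotopic to $h$. Cap off both surfaces on each side of $Q$ as in Lemma \ref{slope}, using disjoint caps. This gives taut pairs $(S_i,S_i')$ for $\Den(U_i)$ with $\chi(S_i,S_i')=2$. By Lemma \ref{howie}(1), they have no double circles, and each has two complementary regions, both balls. So $(S,S')$ has no double circles.

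Let $Y_i$ be the region on the $U_i$ side of $Q$ that meets $Z$. Attaching a $2$-handle to $Y_i$ along $Z$ gives one of the two balls for $(S_i,S_i')$. So $Y_i$ is a knot exterior with meridional annulus $Z$. Each side of $Q$ is isotopic to a cylinder in $V$, so by Lemma \ref{topology}(3), $Y_i$ is a solid torus. Hence $Y_1\cup_ZY_2$ is a solid torus with core isotopic to $h$. It is the only region of its color, so $F$ is parallel to its boundary. Thus the pair is centered, a contradiction.

\medskip
Now suppose $n>0$. The two systems of arcs on $Q\cap X$ can be isotoped apart. So some complementary region on $Q\cap X$ is a bigon, or a triangle with one side on $\partial X$.

We first turn a triangle into a bigon. Because all ends are positive, there is one direction along $L$ in which the side on $\partial X$ shrinks as we slide the puncture toward an end. Insert a small curl in $L$ next to the puncture in that direction, with its crossing chosen so that the two new ends are positive. This adds a crosscap to one of the surfaces. The pair remains extremal and not centered, and still has $n$ triple points. Sliding the puncture past the first new end adds one triple point and makes the triangle a bigon.

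In either case we now have a bigon $\delta\subset Q$ and at most $n+1$ triple points. Push $S'$ across $\delta$ to get a surface $S''$. The pair $(S,S'')$ has the same ends and at most $n-1$ triple points. Its double curves are obtained from those of $(S,S')$ by a band move along the side $\sigma\subset S$ of $\delta$. There is a dual bigon $\delta'$ in a complementary region of $S\cup S''$, with side $\sigma'\subset S$, such that pushing $S''$ across $\delta'$ gives back $S'$.

The effect on the regions is seen in the local model
\[
S=\{z=0\},\qquad S'=\{z=x^2-y^2+\epsilon\},
\]
as $\epsilon$ changes sign. The two regions lying between the surfaces have the color of the bigons. One is cut along a bigon, and the other gains a $1$-handle. The regions of the opposite color change only by an isotopy supported near the bigon.

\begin{case}
$n>0$ and $(S,S'')$ is taut.
\end{case}

By minimality $(S,S'')$ is centered. Let $F'$ be its torus and $\Gamma'$ its diagram. The boundary of $\delta'$ gives a curve on $F'$ that meets $\Gamma'$ twice. By Proposition \ref{four}, this curve is zero in $H_1(V)$.

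We show that the two corners of $\delta'$ lie on different double arcs. Suppose both lie on one arc. Of the four quadrants around this arc, $\delta'$ occupies either one quadrant twice or two opposite quadrants.

In the first case, $\sigma'$ and part of the double arc bound a disc in a face. The band move along $\sigma'$ then gives $(S,S')$ a double circle bounding a disc in $S$, contrary to tautness. In the second case, the two sides of $\delta'$ close up at the crossing to two loops on $F'$ which cross each other exactly once. These loops generate $H_1(F')$, so one of them is nonzero in $H_1(V)$. But each can be perturbed to meet $\Gamma'$ only twice, contrary to Proposition \ref{four}.

Hence the band move along $\sigma'$ creates no circle. So $(S,S')$ has no double circles, and its surface $F$ is embedded.

We may assume that $\delta'\subset V$. This is clear if $\delta'$ is on the inner side of $F'$. If it is on the outer side, its boundary is zero in the homology of both solid tori bounded by $F'$. So $\delta'$ is parallel into $F'$, and the core of $S^3-V$ can be isotoped off it.

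The region whose color is opposite to that of $\delta'$ now changes only by an isotopy supported in $V$. Its boundary is isotopic to $F'$ before the move and to $F$ after it. So $F$ is a torus parallel to $\partial V$, and $(S,S')$ is centered, a contradiction.

\begin{case}
$n>0$ and $(S,S'')$ is not taut.
\end{case}

Both surfaces are incompressible, so some double circle $\gamma$ of $(S,S'')$ bounds a disc in $S$. Choose $\gamma$ innermost in $S$. It was created by the band move, so at least one endpoint of $\sigma'$ lies on $\gamma$.

Suppose exactly one does. Then $\sigma$ and an arc of $S\cap S'$ bound a disc in $S$ whose interior misses $S'$. An outermost arc of $Q\cap S$ in this disc lets us remove two triple points of $(S,S')$ by an isotopy of $Q$. At most $n-1$ remain, contrary to minimality.

Suppose both do. Then $\gamma$ is the only new double curve, and it arose from one or two double circles of $(S,S')$ lying near $\gamma\cup\sigma'$. The curve $\gamma$ bounds discs in both $S$ and $S''$, containing no other double curves, and these discs bound a ball in $X$. Pushing $S''$ across the ball removes $\gamma$ and changes no other double curve. The resulting pair is extremal and has at most $n-1$ triple points, so it is centered. By Proposition \ref{four} its faces are discs, and one of them contains $\gamma\cup\sigma'$. So the double circles of $(S,S')$ near $\gamma\cup\sigma'$ bound discs in $S$, contrary to tautness.

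This completes the proof of Proposition \ref{centered}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Write $D$ as a cycle, and put $k=k(D)$.

We first show that $\dalt(L)\le\max(1,k)$; for a cycle of two alternating tangles this is in \cite{AL}. By Lemma \ref{convert}, we can give each flexible piece the sign of the preceding rigid piece, or a common sign if there are no rigid pieces. Collect the single crossings into one twist by flypes, and place it next to a piece of the same sign if there is one. The diagram is now alternating, or it consists of $2\max(1,k)$ alternating tangles whose signs alternate. Each negative tangle is $T^\sharp$ for a positive tangle $T$. Replace it by $[1]*(([1]*T)+[-1])$, which has just one negative crossing. Changing these $\max(1,k)$ crossings gives an alternating diagram.

It remains to show that $\dalt(L)\ge2$ when $k\ge2$. By Lemma \ref{mixed}, $L$ is non-split and non-alternating. Suppose it has a diagram $D'$ that becomes alternating when one crossing $x$ is changed. Then $D'$ is connected, $x$ is not nugatory, and $D'$ has more than two crossings. The two edges at which $x$ is an underpass lead to underpasses, and the other two edges at $x$ lead to overpasses. These four edges do not all lead to the same crossing. So we can choose an under-under edge from $x$ to a crossing $y$, and an over-over edge from $x$ to a crossing $z\ne y$.

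Let $S,S'$ be the checkerboard surfaces of $D'$, ordered so that $\chi(S,S')=0$ as in \eqref{checker}. Their complement consists of an upper ball and a lower ball. The only negative ends are the two ends of the double arc at $x$. Along the under-under edge, $\partial S$ and $\partial S'$ bound a bigon on $\partial X$ that faces the upper ball. Along the over-over edge they bound one that faces the lower ball.

Remove both bigons by isotopies of $S'$ supported near them. This cancels the two negative ends, and it joins the double arcs at $y$, $x$ and $z$ into one arc. No double circles appear, so the new pair is extremal.

Each isotopy attaches a $1$-handle, running along $\partial X$, to the ball that its bigon faces. The cocore of the handle is a triangle with one side on each of $S$, $S'$ and $\partial X$. On $F$, its boundary is a curve that meets $\Gamma$ twice: once for the corner on the double arc, and once for the side on $\partial X$. Thus both sides of $F$ are solid tori, and each has a meridian that meets $\Gamma$ twice.

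By Proposition \ref{centered} the pair is centered. The meridian of the outer solid torus then generates $H_1(V)$, which contradicts Proposition \ref{four}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{example}]
If $p$ and $q$ have the same sign and $|p|,|q|\ge2$, then $[p]*[q]$ is a rigid piece of that sign. For odd $p\ge3$, consider the cycle
\[
D_p=\Num\bigl(([p]*[3])+([-2]*[-3])+([2]*[3])+([-2]*[-3])\bigr).
\]
The strings of the first piece join its ends vertically, those of the other three join their ends horizontally, and no piece has a closed component. So $D_p$ is a diagram of a knot $K_p$, and $K_3=K$.

We have $k(D_p)=2$. By Lemma \ref{mixed} and Theorem \ref{main}, $g_T(K_p)=1$ and $\dalt(K_p)=2$. The knots are distinct, because the proof of Lemma \ref{mixed} gives $\Span J_{K_p}=p+17$. Rotating the sum of the second and third pieces by $\pi$ in the plane is a mutation. It produces a cycle with signs $+,+,-,-$, whose knot is almost-alternating by Lemma \ref{mixed} and Theorem \ref{main}.
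\end{proof}

\begin{proof}[Proof of Corollary \ref{gap}]
Clearly $g_T(L_m)\le m$. Consider a connected component of a diagram of $L_m$. Suppose it represents $s$ copies of $K$ and becomes alternating after $n$ crossing changes. Its checkerboard surfaces are connected and satisfy $\chi(S,S')=2-2n$.

Compress each surface along spheres separating the copies, and discard closed components. Each surface falls into $s$ parts, so its Euler characteristic rises by at least $2(s-1)$. Applying Lemma \ref{howie}(2) to each copy of $K$ gives $2-2n+4(s-1)\le0$, that is, $n\ge2s-1$. If $s=1$, then $n\ge2$ by Theorem \ref{example}. So $n\ge3s/2$ in all cases, and summing over the components gives $\dalt(L_m)\ge3m/2$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AK} T. Abe and K. Kishimoto, \textit{The dealternating number and the alternation number of a closed 3-braid}, J. Knot Theory Ramifications 19 (2010), 1157--1181.
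\bibitem{A1} C. Adams et al., \textit{Almost alternating links}, Topology Appl. 46 (1992), 151--165.
\bibitem{A2} C. Adams, \textit{Toroidally alternating knots and links}, Topology 33 (1994), 353--369.
\bibitem{AL} C. Armond and A. Lowrance, \textit{Turaev genus and alternating decompositions}, Algebr. Geom. Topol. 17 (2017), 793--830.
\bibitem{Cr} H. Crapo, \textit{A higher invariant for matroids}, J. Combin. Theory 2 (1967), 406--417.
\bibitem{DL} O. Dasbach and A. Lowrance, \textit{Invariants for Turaev genus one links}, arXiv:1604.03501.
\bibitem{Gi} A. Giambrone, \textit{Sigma-adequate link diagrams and the Tutte polynomial}, arXiv:1607.04244.
\bibitem{Gr} J. Greene, \textit{Alternating links and definite surfaces}, Duke Math. J. 166 (2017), 2133--2151.
\bibitem{Ho} J. Howie, \textit{A characterisation of alternating knot exteriors}, Geom. Topol. 21 (2017), 2353--2371.
\bibitem{It} T. Ito, \textit{A characterization of almost alternating knots}, arXiv:1606.00558.
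\bibitem{K1} S. Kim, \textit{Link diagrams with low Turaev genus}, Proc. Amer. Math. Soc. 146 (2018); arXiv:1507.02918.
\bibitem{K2} S. Kim, \textit{A topological characterization of toroidally alternating knots}, arXiv:1608.00521.
\bibitem{KK} S. Kim and I. Kofman, \textit{Turaev surfaces}, arXiv:1901.09995.
\bibitem{Ki} T. Kindred, \textit{A geometric proof of the flyping theorem}, arXiv:2008.06490.
\bibitem{LT} W. B. R. Lickorish and M. Thistlethwaite, \textit{Some links with non-trivial polynomials and their crossing-numbers}, Comment. Math. Helv. 63 (1988), 527--539.
\bibitem{Lo} A. Lowrance, \textit{Alternating distances of knots and links}, Topology Appl. 182 (2015), 53--70.
\bibitem{Me} W. Menasco, \textit{Closed incompressible surfaces in alternating knot and link complements}, Topology 23 (1984), 37--44.
\bibitem{Oz} M. Ozawa, \textit{Essential state surfaces for knots and links}, J. Aust. Math. Soc. 91 (2011), 391--404.
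\bibitem{T1} M. Thistlethwaite, \textit{Kauffman's polynomial and alternating links}, Topology 27 (1988), 311--318.
\bibitem{T2} M. Thistlethwaite, \textit{On the Kauffman polynomial of an adequate link}, Invent. Math. 93 (1988), 285--296.
\bibitem{Tu} V. Turaev, \textit{A simple proof of the Murasugi and Kauffman theorems on alternating links}, Enseign. Math. 33 (1987), 203--225.
\end{thebibliography}

\end{document}
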